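\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prj}{\operatorname{Pr}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\nor}{\trianglelefteq}

\title{Congruence conditions for the characters of trivial source bimodules and the existence of strong isotypies}
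\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the existence of a $p$-permutation equivalence between two blocks, with arbitrary defect groups, is equivalent to a system of congruences among character values at $p$-regular elements. In particular this holds for the $p$-permutation form of Brou\'e's abelian defect group conjecture. The proof rests on a gap theorem: a nonzero virtual trivial source bimodule with twisted diagonal vertices is a $p$-permutation equivalence as soon as its local Brauer characters have operator norm less than $\sqrt2$. We also determine exactly when a stable equivalence lifts to a perfect isometry or to a $p$-permutation equivalence. Finally, we construct isotypic blocks with the same fusion system and trivial K\"ulshammer--Puig classes that are not $p$-permutation equivalent.
\end{abstract}

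\section{Introduction}

Brou\'e \cite{Br90} conjectured that a block with abelian defect groups is isotypic to its Brauer correspondent. Rickard's refinement \cite{Ri} predicts more, namely a $p$-permutation equivalence in the sense of \cite{BX,BP}. McHugh \cite{M1} described these equivalences by characters alone. They correspond bijectively to \emph{strong isotypies}, which are families of virtual characters $\chi_Q$ on the normalizers of corresponding Brauer pairs. The $\chi_Q$ must be invertible, and they must satisfy one equation for every $p$-singular element. Thus a strong isotypy can be written down only when all local generalized decomposition numbers on the two sides are known to match.

The main result of this article, Theorem \ref{thm:main}, removes these requirements. Suppose that some local irreducible characters of two blocks have been matched, with signs and compatibly with Clifford theory. Add up McHugh's equations over the $p$-elements in the centralizer of a $p'$-element, and read the sum modulo the order of a Sylow $p$-subgroup of that centralizer. The resulting congruences involve character values at $p'$-elements only. We prove that, apart from the trivial case where all these values are zero, the congruences force the existence of a strong isotypy with the same values at $p'$-elements. Neither perfectness nor compatibility with generalized decomposition maps is assumed. The matchings need not even be bijections: the equality of the numbers of characters is part of the conclusion. Conversely, every strong isotypy arises in this way.

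It follows that the $p$-permutation form of Brou\'e's conjecture is \emph{equivalent} to the existence of character correspondences satisfying explicit congruences (Corollary \ref{cor:broue}). We do not prove the conjecture itself, since we do not establish these congruences in general.

The main step is Theorem \ref{thm:gap}. We define an operator norm on the group $T^\Delta(A,B)$ of virtual trivial source $(A,B)$-bimodules with twisted diagonal vertices. We show that the $p$-permutation equivalences are exactly the nonzero elements of norm less than $\sqrt2$. Boltje and Perepelitsky \cite{BP} showed that one of the two equations defining a $p$-permutation equivalence implies the other. Here both are replaced by one inequality.

The usual way to construct an isotypy, due to Puig and Usami \cite{PU}, is to glue local data into an isometry of virtual characters vanishing on $p'$-elements, and then to extend it to all virtual characters. Such extension problems have been treated under special hypotheses; see \cite{PU,KL}. Theorem \ref{thm:stable} gives a necessary and sufficient condition, for any stable equivalence of Morita type or stable $p$-permutation equivalence between blocks with at least three irreducible characters. It is a linear congruence, imposed on one irreducible character at a time.

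In \cite{M2} McHugh showed that K\"ulshammer--Puig classes can prevent an isotypy from lifting, and proposed finding necessary and sufficient conditions for lifting. Huang \cite{Hu} found Morita equivalent blocks with an endotrivial source that are not isotypic in the sense used here. In Section \ref{sec:examples} we show that the K\"ulshammer--Puig classes are not the only obstruction. There are nilpotent blocks that are Morita equivalent and isotypic but not $p$-permutation equivalent (Theorem \ref{thm:example}). The obstruction is a congruence modulo $8$.

Several ideas are borrowed. The congruences of Section \ref{sec:cong} are modelled on Dress's congruences for the Burnside ring. The formula for Brauer constructions of tensor products in Lemma \ref{lem:operators} is a form of one in \cite{BP}, and pairs consisting of a $p$-group and a $p'$-automorphism play a central role in \cite{BY}. The integrality argument in Theorem \ref{thm:gap} is Kronecker's. Shortest vectors in cosets were used in a similar way for lattices of graphs by Greene \cite{Gr}.

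Throughout, $(\K,\OO,F)$ is a $p$-modular system that is large enough for the finite groups considered, with $F$ algebraically closed. We fix an embedding in $\C$ of a sufficiently large cyclotomic subfield of $\K$, and so regard character values also as complex numbers. Congruences are taken in $\OO$. The sets of $p$-elements and of $p'$-elements of a finite group $X$ are $X_p$ and $X_{p'}$, and $c_x$ is conjugation by $x$.

We write $T(X)$ for the Grothendieck group of trivial source $\OO X$-modules, and $T(B)$ for its summand belonging to a block $B$. Let $m\in T(X)$ and let $R\leq X$ be a $p$-subgroup. Then $\chi_{m,R}$ is the character of the trivial source lift to $\OO$ of the Brauer construction $m(R)$. It is a virtual character of $N_X(R)/R$. For a Brauer pair $(R,c)$, the character of the $c$-component of this lift is $\chi_{m,(R,c)}$. It is a virtual character of $N_X(R,c)/R$.

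We use the following result of Brou\'e \cite{Br85}. The map $M\mapsto M(R)$ is a bijection from the indecomposable trivial source modules with vertex $R$ to the projective indecomposable $F[N_X(R)/R]$-modules, up to isomorphism, and $M(R')=0$ unless $R'$ is conjugate to a subgroup of $R$.

Bimodules for $G$ and $H$ are modules for $G\times H$ via $(g,h)m=gmh^{-1}$. For injective homomorphisms $\iota:L\to G$ and $\kappa:L\to H$ put
\[
\Delta(\iota,\kappa)=\{(\iota(x),\kappa(x))\mid x\in L\}.
\]
These are the twisted diagonal subgroups. The group $T^\Delta(G,H)\leq T(G\times H)$ is spanned by the indecomposable modules with twisted diagonal vertices. For blocks $A$ of $\OO G$ and $B$ of $\OO H$, its summand belonging to $A\otimes B^\ast$ is $T^\Delta(A,B)$. Tensor products over the middle group algebra are written as products, and $\gamma^\circ$ is the $\OO$-dual of $\gamma$. A \emph{$p$-permutation equivalence} is an element $\gamma\in T^\Delta(A,B)$ with $\gamma\gamma^\circ=[A]$ and $\gamma^\circ\gamma=[B]$.

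\section{Congruence conditions}\label{sec:cong}

Throughout this section $X$ is a finite group and $B$ is a block of $\OO X$. By \cite[Theorem A]{BC}, for $m\in T(X)$ and commuting elements $u\in N_X(R)_p$ and $s\in N_X(R)_{p'}$, we have
\begin{equation}\label{eq:coh}
\chi_{m,R}(us)=\chi_{m,R\gp{u}}(s).
\end{equation}
The version for Brauer pairs is \cite[Theorem 6.5, (C2)]{M1}. If $m\in T(B)$, if $(R,c)$ is a $B$-Brauer pair, and if $u,s\in N_X(R,c)$ are as above, then
\begin{equation}\label{eq:cohblock}
\chi_{m,(R,c)}(us)=\sum_{c'}\chi_{m,(R\gp{u},c')}(s).
\end{equation}
Here $c'$ runs over the block idempotents of $\OO C_X(R\gp u)$ that are fixed by $s$ and satisfy $(R,c)\nor(R\gp u,c')$.

The next lemma is classical.

\begin{lemma}\label{lem:proj}
\begin{itemize}
\item[(a)] A virtual Brauer character $\beta$ of $X$ is the Brauer character of a virtual projective module if and only if $\beta(s)\in|C_X(s)|\OO$ for all $s\in X_{p'}$.
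\item[(b)] If $\chi$ is a virtual character of $X$ and $s\in X_{p'}$, then
\[
\sum_{u\in C_X(s)_p}\chi(us)\in|C_X(s)|\OO.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Projective characters have this property \cite[Chapter 2]{Na}. Conversely, the coefficient in $\beta$ of the projective character attached to an irreducible Brauer character $\varphi$ is $\sum_s\beta(s)\varphi(s^{-1})/|C_X(s)|$, where $s$ runs over representatives of the $p'$-classes. It lies in $\OO$ by assumption. It lies in $\Z[1/p]$ because the Cartan determinant is a power of $p$. So it is an integer.

(b) Put $C=C_X(s)$. The function $x\mapsto\chi(xs)$ is an $\OO$-linear combination of characters of $C$. By Brauer's characterization of characters, $|C|_{p'}$ times the characteristic function of $C_p$ is a virtual character. Take the scalar product of the two.
\end{proof}

Consider a family $\beta=(\beta_{(R,c)})$ indexed by the $B$-Brauer pairs, where $\beta_{(R,c)}$ is a virtual Brauer character of $N_X(R,c)/R$ belonging to $c$. We say that $\beta$ \emph{satisfies the congruences at $(R,c)$} if, with $\overline N=N_X(R,c)/R$,
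\begin{equation}\label{eq:C}\tag{C}
\sum_{u\in C_{\overline N}(s)_p}\ \sum_{c'}\beta_{(R\gp u,c')}(s)\equiv0\pmod{|C_{\overline N}(s)|_p}\qquad\text{for all }s\in\overline N_{p'}.
\end{equation}
Here $R\gp u$ is the preimage of $\gp u$, and $c'$ runs over the same set as in \eqref{eq:cohblock}. The term with $u=1$ is $\beta_{(R,c)}(s)$.

\begin{proposition}\label{prop:dress}
Let $\beta$ be a family as above that is stable under $X$-conjugation. There is an $m\in T(B)$ such that each $\chi_{m,(R,c)}$ agrees with $\beta_{(R,c)}$ on $p'$-elements if and only if $\beta$ satisfies the congruences at every $B$-Brauer pair.

In that case $m$ is unique. Each vertex of a module occurring in $m$ is contained in a subgroup $R$ with $\beta_{(R,c)}\neq0$ for some $c$.
\end{proposition}

\begin{proof}
Necessity follows from \eqref{eq:cohblock} and Lemma \ref{lem:proj}(b), applied to $\overline N$.

Conversely, suppose that $\beta\neq0$ satisfies the congruences. Choose $(R,c)$ with $\beta_{(R,c)}\neq0$ and $|R|$ as large as possible. Only the term $u=1$ contributes to \eqref{eq:C}, so $\beta_{(R,c)}$ is virtually projective by Lemma \ref{lem:proj}(a). Induce it to $N_X(R)/R$. The result is the Brauer character of $m_1(R)$ for an integral combination $m_1$ of trivial source modules with vertex $R$. These modules belong to $B$, because $(R,c)$ does.

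Subtract from $\beta$ the family belonging to $m_1$. This removes the entries at the conjugates of $(R,c)$. It changes no other entry, except at pairs whose subgroup is conjugate to a proper subgroup of $R$. The new family still satisfies the congruences, so repeating the step produces $m$, with vertices as stated.

For uniqueness, let $m\neq0$ and let $R$ be maximal among the vertices occurring in $m$. The Brauer characters of projective indecomposable modules are linearly independent, so $m(R)$ has nonzero Brauer character. Hence so has one of its components.
\end{proof}

\section{Operators attached to trivial source bimodules}

Throughout this section $G$, $H$ and $J$ are finite groups. Let $L$ be a finite $p$-group and let $a\in\Aut(L)$. Write $\Inj(L,G)$ for the set of injective homomorphisms $L\to G$, and put
\[
\Omega_G(L,a)=\{(\iota,g)\in\Inj(L,G)\times G\mid c_g\iota=\iota a\}.
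\]
The group $G$ acts on this set by conjugation. Let $V_G(L,a)$ be the space of $G$-invariant complex functions on it, with the Hermitian product
\[
\langle v,w\rangle=\frac1{|G|}\sum_{\omega\in\Omega_G(L,a)}v(\omega)\overline{w(\omega)}.
\]
If $(\iota,g)\in\Omega_G(L,a)$ and $(\kappa,h)\in\Omega_H(L,a)$, then $(g,h)$ normalizes $\Delta(\iota,\kappa)$. So $\gamma\in T^\Delta(G,H)$ defines an operator $\Phi_\gamma:V_H(L,a)\to V_G(L,a)$ by
\[
(\Phi_\gamma v)(\iota,g)=\frac1{|H|}\sum_{(\kappa,h)\in\Omega_H(L,a)}\chi_{\gamma,\Delta(\iota,\kappa)}(g,h)\,v(\kappa,h).
\]
The kernel of this operator is $G\times H$-invariant, so it is determined by the operator. For $L=1$ we recover the usual action of $\gamma$ on class functions.

If $a$ has order prime to $p$, let $V'_G(L,a)$ be the subspace of functions supported on the pairs $(\iota,g)$ with $g\in G_{p'}$.

\begin{lemma}\label{lem:operators}
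Let $\gamma\in T^\Delta(G,H)$ and $\delta\in T^\Delta(H,J)$.
\begin{itemize}
\item[(a)] $\Phi_{\gamma^\circ}$ is the adjoint of $\Phi_\gamma$, and $\Phi_{\gamma\delta}=\Phi_\gamma\Phi_\delta$.
\item[(b)] If $a$ has order prime to $p$, then $\Phi_\gamma$ maps $V'_H(L,a)$ into $V'_G(L,a)$, and it maps the orthogonal complement into the orthogonal complement.
\item[(c)] Let $\Psi_\gamma:V'_H(L,a)\to V'_G(L,a)$ be the restriction of $\Phi_\gamma$. As $(L,a)$ varies, the maps $\gamma\mapsto\Psi_\gamma$ are jointly injective on $\C\otimes T^\Delta(G,H)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Brauer constructions of trivial source modules commute with duality, which gives the first claim.

For the second, let $M$ and $N$ be trivial source bimodules over $F$ with twisted diagonal vertices. Fix $\iota\in\Inj(L,G)$ and $\lambda\in\Inj(L,J)$, put $U=N_{G\times J}(\Delta(\iota,\lambda))$, and set
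\[
W=\bigoplus_{\kappa\in\Inj(L,H)}M(\Delta(\iota,\kappa))\otimes_FN(\Delta(\kappa,\lambda)).
\]
This is a trivial source $F[U\times H]$-module. An element $((g,j),h)$ acts by $m\otimes n\mapsto gmh^{-1}\otimes hnj^{-1}$. If $(g,j)$ induces $a$ on $L$, this takes the summand for $\kappa$ to the summand for $c_h\kappa a^{-1}$. The canonical map to $M\otimes_{FH}N$ induces a $U$-homomorphism from the coinvariants,
\[
W_H\longrightarrow(M\otimes_{FH}N)(\Delta(\iota,\lambda)).
\]

This map is bijective. Indeed, it depends only on the restrictions of $M$ to $\iota(L)\times H$ and of $N$ to $H\times\lambda(L)$, and it is additive in them. So we may assume that these are permutation modules on bisets $S$ and $T$ that are free on each side. A point $[s,t]\in S\times_HT$ fixed by $\Delta(\iota,\lambda)$ determines an injection $\kappa$ by $\iota(x)s=s\kappa(x)$. This gives the required bijection
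\[
\Bigl(\coprod_\kappa S^{\Delta(\iota,\kappa)}\times T^{\Delta(\kappa,\lambda)}\Bigr)\Big/H\longrightarrow(S\times_HT)^{\Delta(\iota,\lambda)}.
\]

The $H$-coinvariants of the trivial source lift of $W$ form the trivial source lift of $W_H$. Their character is obtained by averaging over $H$. At $(g,j)$ it equals
\[
\frac1{|H|}\sum_{(\kappa,h)\in\Omega_H(L,a)}\chi_{M,\Delta(\iota,\kappa)}(g,h)\,\chi_{N,\Delta(\kappa,\lambda)}(h,j),
\]
which is the kernel of $\Phi_M\Phi_N$.

(b) Let $(\iota,g)\in\Omega_G(L,a)$ and $(\kappa,h)\in\Omega_H(L,a)$. If exactly one of the $p$-parts $g_p$, $h_p$ is trivial, then $\Delta(\iota,\kappa)\gp{(g_p,h_p)}$ is not twisted diagonal. So $\chi_{\gamma,\Delta(\iota,\kappa)}(g,h)=0$ by \eqref{eq:coh}.

(c) The operators $\Psi_\gamma$ determine the Brauer characters of the Brauer constructions at all twisted diagonal subgroups. Now argue as in the last paragraph of the proof of Proposition \ref{prop:dress}.
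\end{proof}

\begin{definition}
The \emph{norm} $\|\gamma\|$ of $\gamma\in T^\Delta(G,H)$ is the maximum of the operator norms of the $\Psi_\gamma$, taken over all $(L,a)$ with $a$ of order prime to $p$.
\end{definition}

Up to isomorphism only finitely many pairs $(L,a)$ contribute. The norm depends only on the Brauer characters of the Brauer constructions of $\gamma$.

\section{Short vectors and $p$-permutation equivalences}

Throughout this section $A$ is a block of $\OO G$ and $B$ is a block of $\OO H$. We use the following connectedness property \cite[Theorem 3.19]{Na}. If $\Irr(B)=S\sqcup S'$ and
\[
\sum_{h\in H_{p'}}\psi(h)\overline{\psi'(h)}=0\qquad\text{for all }\psi\in S,\ \psi'\in S',
\]
then $S$ or $S'$ is empty. We also use the fact that a symmetric idempotent integer matrix is diagonal, with entries $0$ and $1$.

\begin{proposition}\label{prop:idem}
If $\varepsilon\in T^\Delta(B,B)$ satisfies $\varepsilon=\varepsilon^\circ=\varepsilon^2$, then $\varepsilon=0$ or $\varepsilon=[B]$.
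\end{proposition}

\begin{proof}
Every operator $\Phi_\varepsilon$ is an orthogonal projection. Take $L=1$ first. In the basis $\Irr(B)$ the matrix of $\Phi_\varepsilon$ is integral, so $\Phi_\varepsilon$ fixes or kills each irreducible character. By Lemma \ref{lem:operators}(b) it commutes with truncation to $H_{p'}$. By connectedness it fixes all of $\Irr(B)$ or kills all of it. After replacing $\varepsilon$ by $[B]-\varepsilon$ if necessary, we have $\chi_{\varepsilon,1}=0$.

We prove by induction on $|L|$ that $\Phi_\varepsilon=0$ on every $V_H(L,a)$. The proposition then follows from Lemma \ref{lem:operators}(c).

Let $L\neq1$ and put $I=\Inj(L,H)$. For $\iota,\kappa\in I$, choose a subgroup $\Delta_0$ of index $p$ in $\Delta=\Delta(\iota,\kappa)$ and an element $x\in\Delta\setminus\Delta_0$. By \eqref{eq:coh} and induction,
\[
\chi_{\varepsilon,\Delta}(1)=\chi_{\varepsilon,\Delta_0}(x)=0.
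\]
Let $\rho\in V_H(L,1)$ be the characteristic function of $I\times\{1\}$. We have just shown that $\langle\Phi_\varepsilon\rho,\rho\rangle=0$. Since $\Phi_\varepsilon$ is an orthogonal projection,
\begin{equation}\label{eq:rho}
\Phi_\varepsilon\rho=0.
\end{equation}

Now fix $a\in\Aut(L)$ and put $U=\gp a$. The group $U\times H$ acts on $I$ by $(b,h)\kappa=c_h\kappa b^{-1}$. By a \emph{bundle} we mean a finite dimensional $\C[U\times H]$-module $E=\bigoplus_{\kappa\in I}E_\kappa$ whose summands are permuted according to this action. Equivalently, a bundle is a representation of one point stabilizer in each orbit. For $b\in U$ define $v_E^b\in V_H(L,b)$ by
\[
v_E^b(\kappa,h)=\text{trace of $(b,h)$ on }E_\kappa.
\]
By the orthogonality relations for the stabilizers, the tuples $(v_E^b)_{b\in U}$ of the simple bundles are orthonormal for the product $|U|^{-1}\sum_b\langle\ ,\ \rangle$. They span the space of $U$-invariant tuples. Every element of $V_H(L,a)$ is $U$-invariant, because $\kappa a=c_h\kappa$ for $(\kappa,h)\in\Omega_H(L,a)$. Hence the functions $v_E^a$ span $V_H(L,a)$.

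Let $M$ be a trivial source $(B,B)$-bimodule with twisted diagonal vertices. Its Brauer constructions $M(\Delta(\iota,\kappa))$ form a $U\times H\times H$-equivariant family over $I\times I$. Lift it, orbit by orbit, to a family of complex vector spaces $M_{\iota,\kappa}$ with characters $\chi_{M,\Delta(\iota,\kappa)}$. For a bundle $E$, the coinvariants
\[
E'_\iota=\Bigl(\bigoplus_{\kappa\in I}M_{\iota,\kappa}\otimes E_\kappa\Bigr)_H
\]
for the second factor $H$ form a bundle $E'$, and $v_{E'}^b=\Phi_Mv_E^b$ for all $b\in U$.

Thus the operators $\Phi_\varepsilon$ act on the tuples of the simple bundles by an integer matrix. This matrix is symmetric and idempotent, so each simple bundle is fixed or killed. If $E$ is fixed, then \eqref{eq:rho} gives
\[
0=\langle\Phi_\varepsilon\rho,v_E^1\rangle=\langle\rho,v_E^1\rangle=\frac{\dim E}{|H|},
\]
which is impossible. So all simple bundles are killed, and $\Phi_\varepsilon=0$ on $V_H(L,a)$.
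\end{proof}

\begin{theorem}\label{thm:gap}
For $\gamma\in T^\Delta(A,B)$ the following are equivalent:
\begin{itemize}
\item[(a)] $\gamma$ is a $p$-permutation equivalence;
\item[(b)] $\|\gamma\|=1$;
\item[(c)] $\gamma\neq0$ and $\|\gamma\|<\sqrt2$.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) holds, then $\Psi_\gamma^\ast\Psi_\gamma=\Psi_{[B]}$ is an orthogonal projection for every $(L,a)$, and it is not always zero. This gives (b), and (b) implies (c).

Assume (c) and put $\varepsilon=\gamma^\circ\gamma$. By Lemma \ref{lem:operators}, the maps $\Psi$ embed $\C\otimes T^\Delta(B,B)$ in a product of matrix algebras. The image of $\varepsilon$ is $(\Psi_\gamma^\ast\Psi_\gamma)$. It is nonzero and self-adjoint, and its eigenvalues lie in $[0,2)$. So the minimal polynomial $f$ of $\varepsilon$ has simple roots, all in $[0,2)$.

The ring $T^\Delta(B,B)$ is free of finite rank over $\Z$, so $f$ is monic with integer coefficients. Let $r\neq1$ be a root of $f$. Then $r-1$ is a nonzero algebraic integer whose conjugates all lie in $[-1,1)$. Their product is a nonzero integer, so they all equal $-1$, and $r=0$.

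Therefore $\varepsilon^2=\varepsilon=\varepsilon^\circ\neq0$, and $\varepsilon=[B]$ by Proposition \ref{prop:idem}. The same argument applied to $\gamma^\circ$ gives $\gamma\gamma^\circ=[A]$.
\end{proof}

\section{Strong isotypies from congruences}

Throughout this section we use the following setting, which is that of \cite[Hypotheses 8.1]{M1}.

\begin{hypotheses}\label{hyp}
The blocks $A$ of $\OO G$ and $B$ of $\OO H$ have maximal Brauer pairs $(D,e_D)$ and $(E,f_E)$, with subpairs $(P,e_P)$ and $(Q,f_Q)$. The isomorphism $\phi:E\to D$ induces an isomorphism between the fusion systems of $B$ and $A$. For $Q\leq E$ and $P=\phi(Q)$, put
\[
\Delta_Q=\{(\phi(x),x)\mid x\in Q\},\qquad c_Q=e_P\otimes f_Q^\ast,\qquad Y_Q=N_{G\times H}(\Delta_Q,c_Q).
\]
\end{hypotheses}

The group $Y_Q$ contains $C_G(P)\times C_H(Q)$ as a normal subgroup. It projects onto $N_G(P,e_P)$ and onto $N_H(Q,f_Q)$.

We need the following results. Any $p$-permutation equivalence between two blocks gives rise to data as in Hypotheses \ref{hyp}, for which $(\Delta_E,c_E)$ is a maximal $\gamma$-Brauer pair. Moreover, $\gamma$ then vanishes at each Brauer pair that is not conjugate to some $(\Delta_Q,c_Q)$ \cite[Theorems 10.11 and 11.2]{BP}. The map $\gamma\mapsto(\chi_Q)_{Q\leq E}$, where $\chi_Q=\chi_{\gamma,(\Delta_Q,c_Q)}$, is a bijection from these equivalences to the strong isotypies \cite[Theorem 8.8]{M1}. The restrictions $\mu_Q$ of the $\chi_Q$ to $C_G(P)\times C_H(Q)$ are perfect isometries and form an isotypy \cite[Theorem 9.2]{M1}.

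\begin{definition}\label{def:matching}
A \emph{matching at $Q$} is a virtual character $\theta_Q=\sum_i\pm\xi_i$, where the $\xi_i$ are irreducible characters of $Y_Q/\Delta_Q$ belonging to $c_Q$, such that the restriction of $\sum_i\xi_i$ to $C_G(P)\times C_H(Q)$ has the form
\[
\sum_j\chi_j\times\overline{\psi_j}.
\]
Here the $\chi_j\in\Irr(C_G(P),e_P)$ are required to be pairwise distinct, and so are the $\psi_j\in\Irr(C_H(Q),f_Q)$. The matching is \emph{complete} if every irreducible character of these two blocks occurs.
\end{definition}

By Clifford theory, a matching amounts to an equivariant signed bijection $\psi_j\mapsto\pm\chi_j$ between two sets of irreducible characters, together with extensions of the $\chi_j\times\overline{\psi_j}$ to their stabilizers in $Y_Q$ that are trivial on $\Delta_Q$.

A family $(\theta_Q)_{Q\leq E}$ is \emph{equivariant} if ${}^y\theta_Q=\theta_{Q'}$ whenever $y\in G\times H$ and ${}^y(\Delta_Q,c_Q)=(\Delta_{Q'},c_{Q'})$. We extend such a family to all $A\otimes B^\ast$-Brauer pairs $(R,c)$. If $(R,c)={}^y(\Delta_Q,c_Q)$, we put $\theta_{(R,c)}={}^y\theta_Q$. In all other cases we put $\theta_{(R,c)}=0$. Restricting to $p'$-elements gives a family of the kind considered in Section \ref{sec:cong}.

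\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp}. There is a strong isotypy between $A$ and $B$ relative to these data if and only if there is an equivariant family of matchings $(\theta_Q)_{Q\leq E}$ such that
\begin{itemize}
\item[(1)] some $\theta_Q$ has a nonzero value at a $p'$-element, and
\item[(2)] the congruences \eqref{eq:C} hold at $(\Delta_Q,c_Q)$ for every $Q\leq E$.
\end{itemize}
Given such a family, there is a unique strong isotypy $(\chi_Q)$ such that each $\chi_Q$ agrees with $\theta_Q$ on $p'$-elements. Moreover, every $\theta_Q$ is complete.
\end{theorem}

\begin{proof}
Let $(\chi_Q)$ be a strong isotypy. It is equivariant. It satisfies (1) because each $\mu_Q$ is a perfect isometry, and it satisfies (2) by Proposition \ref{prop:dress}. We check that $\chi_Q$ is a matching.

Condition (3) of \cite[Definition 8.2]{M1} implies that, for $g\in N_G(P,e_P)$,
\[
\frac1{|C_H(Q)|}\sum_{h:\,(g,h)\in Y_Q}|\chi_Q(g,h)|^2=\text{trace of $c_g$ on }\K C_G(P)e_P.
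\]
Averaging over $g$ shows that $(\chi_Q,\chi_Q)$ is the number $n$ of orbits of $N_G(P,e_P)$ on $\Irr(C_G(P),e_P)$. On the other hand, $\mu_Q=\sum_j\pm\chi_j\times\overline{\psi_j}$ is a signed bijection, and $Y_Q$ has $n$ orbits on its constituents. Some constituent of $\chi_Q$ lies over each orbit. So there is exactly one over each orbit, it has coefficient $\pm1$, and there are no others. As the coefficients of $\mu_Q$ are $\pm1$, each constituent restricts without multiplicities. Thus $\chi_Q$ is a complete matching.

Conversely, let $(\theta_Q)$ be as in the statement. Suppose that a Brauer pair is not conjugate to any $(\Delta_Q,c_Q)$. Then neither is any pair containing it, so the congruences hold there trivially. Proposition \ref{prop:dress} therefore provides a unique $\gamma\in T^\Delta(A,B)$ such that $\chi_{\gamma,(R,c)}$ and $\theta_{(R,c)}$ agree on $p'$-elements, for all $(R,c)$. By (1) we have $\gamma\neq0$. We claim that $\|\gamma\|\leq1$.

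Fix $(L,a)$ with $a$ of order prime to $p$. Let $\Theta:V_H(L,a)\to V_G(L,a)$ be defined like $\Phi_\gamma$, but with the kernel
\[
((\iota,g),(\kappa,h))\longmapsto\sum_{e,f}\theta_{(\Delta(\iota,\kappa),\,e\otimes f^\ast)}(g,h).
\]
Here $e$ runs over the $g$-stable blocks of $\OO C_G(\iota L)$ belonging to $A$, and $f$ runs over the $h$-stable blocks of $\OO C_H(\kappa L)$ belonging to $B$. On $p'$-elements this kernel agrees with that of $\Phi_\gamma$. So $\Psi_\gamma$ is a compression of $\Theta$, and it suffices to bound $\Theta$.

For fixed $\iota$, the elements $g$ with $(\iota,g)\in\Omega_G(L,a)$ form a coset $g_0C$ of $C=C_G(\iota L)$, if there are any. The space $V_G(L,a)$ is the orthogonal sum, over the $G$-classes of such $\iota$, of the spaces of $C$-invariant functions on $g_0C$ with the product $|C|^{-1}\sum$. For each $g_0$-stable $\chi\in\Irr(C)$, choose an extension to $C\gp{g_0}$ and let $\tilde\chi$ be its restriction to $g_0C$. The functions $\tilde\chi$ are orthonormal. Let $V(\iota,e)$ be the span of those with $\chi$ in the block $e$. Define $V(\kappa,f)$ similarly.

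Then $\Theta$ is a sum of operators $V(\kappa,f)\to V(\iota,e)$, one for each $G$-class of pairs $(\iota,e)$ and each $H$-class of pairs $(\kappa,f)$. Such an operator is zero unless the representatives can be chosen so that
\begin{equation}\label{eq:link}
\kappa L=Q\leq E,\qquad f=f_Q,\qquad\iota=\phi\kappa,\qquad e=e_{\phi(Q)}.
\end{equation}
Two pairs $(\kappa,f)$ and $(\kappa',f')$ of this form are $H$-conjugate exactly when $\kappa'\kappa^{-1}$ is a morphism in the fusion system of $B$. The analogous statement holds for $G$ and $A$. Since $\phi$ is an isomorphism of fusion systems, \eqref{eq:link} links each $H$-class to at most one $G$-class, and conversely. Hence the nonzero summands of $\Theta$ have mutually orthogonal sources and mutually orthogonal targets.

It remains to bound one summand. Its kernel is the restriction of $\theta_Q$ to a coset $g_0C_G(P)\times h_0C_H(Q)$ in $Y_Q$. In the notation of Definition \ref{def:matching}, only the constituents $\chi_j\times\overline{\psi_j}$ fixed by $(g_0,h_0)$ contribute to the trace on this coset. Each occurs once. So Schur's lemma gives
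\[
\theta_Q(g,h)=\sum_j\lambda_j\,\tilde\chi_j(g)\overline{\tilde\psi_j(h)}
\]
on the coset, where $j$ runs over these constituents and $|\lambda_j|=1$. The $\tilde\chi_j$ are orthonormal, and so are the $\tilde\psi_j$. Hence this summand has norm at most $1$, and the claim follows.

By Theorem \ref{thm:gap}, $\gamma$ is a $p$-permutation equivalence. It vanishes at all Brauer pairs that are not conjugate to some $(\Delta_Q,c_Q)$, so $(\Delta_E,c_E)$ is a maximal $\gamma$-Brauer pair. The corresponding strong isotypy $(\chi_Q)$ has the required values. It is unique because $\gamma$ is.

Finally, let $\rho$ be the character of $\K C_H(Q)f_Q$, which vanishes outside $C_H(Q)_{p'}$. Its images under $\mu_Q$ and under the restriction of $\theta_Q$ agree on $p'$-elements, and the first image vanishes elsewhere. So the second image has norm at least that of $\rho$. This forces every character in $\Irr(C_H(Q),f_Q)$ to occur among the $\psi_j$. By symmetry $\theta_Q$ is complete.
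\end{proof}

\begin{corollary}\label{cor:broue}
A block is $p$-permutation equivalent to its Brauer correspondent if and only if, for some data as in Hypotheses \ref{hyp}, there is an equivariant family of matchings satisfying {\rm(1)} and {\rm(2)}. In particular, the $p$-permutation form of Brou\'e's conjecture is equivalent to the existence of such families for all blocks with abelian defect groups. Their existence implies Brou\'e's isotypy conjecture.
\end{corollary}

\section{Lifting stable equivalences}

When the proper local subgroups have already been dealt with, a simpler congruence suffices. Throughout this section $A$ is a block of $\OO G$ and $B$ is a block of $\OO H$, each with at least three irreducible characters.

Let $R(A)=\Z\Irr(A)$. Let $\Prj(A)$ be the subgroup spanned by the projective characters, and let $L^0(A)$ be the subgroup of virtual characters vanishing on $G_{p'}$. These two subgroups are the orthogonal complements of each other in $R(A)$. Let $\pi_A$ be the orthogonal projection onto $\Q L^0(A)$, and put $X_A=\pm\Irr(A)$. Since $A$ has positive defect, no element of $X_A$ lies in $L^0(A)$ or in $\Prj(A)$.

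\begin{lemma}\label{lem:short}
Let $x\in X_A$. The shortest vectors in the coset $\pi_Ax+L^0(A)$ are precisely the vectors $\pi_Ax'$ with $x'\in X_A$ and $x'-x\in L^0(A)$.
\end{lemma}

\begin{proof}
For $y\in L^0(A)$ we have $|\pi_Ax-y|^2-|\pi_Ax|^2=|x-y|^2-1$. The right side is nonnegative because $x\neq y$. It is zero exactly when $x-y\in X_A$.
\end{proof}

Consider the split Grothendieck group of $(A,B)$-bimodules that are finitely generated and projective on each side. We call an element $\gamma$ of this group a \emph{stable equivalence} if $\gamma\gamma^\circ-[A]$ and $\gamma^\circ\gamma-[B]$ are virtual projective bimodules. This includes stable equivalences of Morita type. A \emph{lift} of $\gamma$ is an element $\gamma_1$ such that $\gamma_1-\gamma$ is virtually projective, $\gamma_1\gamma_1^\circ=[A]$ and $\gamma_1^\circ\gamma_1=[B]$. The character of a lift is a perfect isometry \cite{Br90}. If $\gamma\in T^\Delta(A,B)$, then a lift is a $p$-permutation equivalence.

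Let $\Gamma:R(B)\to R(A)$ be the map induced by a stable equivalence $\gamma$. Both $\Gamma$ and its adjoint preserve projective characters, so both preserve $L^0$. Projective bimodules annihilate $L^0$. Hence $\Gamma$ restricts to a bijective isometry $\sigma:L^0(B)\to L^0(A)$, and $\pi_A\Gamma=\sigma\pi_B$.

\begin{theorem}\label{thm:stable}
A stable equivalence $\gamma$ has a lift if and only if there are pairwise distinct characters $\chi_\psi\in\Irr(A)$ and signs $\epsilon_\psi$, for $\psi\in\Irr(B)$, such that
\begin{equation}\label{eq:lin}
\epsilon_\psi\chi_\psi(s)\equiv(\Gamma\psi)(s)\pmod{|C_G(s)|_p}\qquad\text{for all }s\in G_{p'}.
\end{equation}
In that case $\psi\mapsto\chi_\psi$ is a bijection. Moreover, among the permutations $w$ of $\Irr(B)$ that preserve restrictions to $H_{p'}$, there is exactly one for which $\psi\mapsto\epsilon_{w\psi}\chi_{w\psi}$ is the isometry induced by a lift.
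\end{theorem}

\begin{proof}
The isometry induced by a lift differs from $\Gamma$ by a map into $\Prj(A)$. So it satisfies \eqref{eq:lin} by Lemma \ref{lem:proj}(a).

Conversely, assume \eqref{eq:lin}, and let $\theta:R(B)\to R(A)$ be the isometric embedding $\psi\mapsto\epsilon_\psi\chi_\psi$. By Lemma \ref{lem:proj}(a), $\theta-\Gamma$ takes values in $\Prj(A)\oplus L^0(A)$. So $\pi_A\theta x-\sigma\pi_Bx\in L^0(A)$ for all $x\in R(B)$. Define a linear map $t:R(B)\to R(B)$ by
\[
tx=x+\sigma^{-1}(\pi_A\theta x-\sigma\pi_Bx).
\]
Then $tx-x\in L^0(B)$ and $\sigma\pi_Bt=\pi_A\theta$.

Let $x\in X_B$. By Lemma \ref{lem:short}, $\pi_A\theta x$ is shortest in its coset. Hence $\pi_Btx$ is shortest in $\pi_Bx+L^0(B)$, and the proof of that lemma shows that $tx\in X_B$.

We claim that $t$ is injective on $X_B$. Suppose that $tx_1=tx_2=x_0$ with $x_1\neq x_2$, and say $x_1\neq x_0$. Then $y=x_0-x_1$ lies in $L^0(B)$. We have $x_1\neq-x_0$, since $x_0\notin L^0(B)$. So $|y|^2=2$ and $(y,x_0)=1$. For $i=1,2$ it follows that
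\[
(\sigma y,\theta x_i)=(\sigma y,\sigma\pi_Bx_0)=1.
\]
Thus $\sigma y=\theta x_1+\theta x_2$ lies in $L^0(A)$. On the other hand $\pi_A(\theta x_1-\theta x_2)=0$. So $\pi_A$ preserves the span of two irreducible characters. By connectedness these are all the irreducible characters of $A$, contrary to our assumption. This proves the claim.

Since $t$ preserves degrees, it permutes $\Irr(B)$. Put $w=t^{-1}$ and $I=\theta w$. Then $w$ preserves restrictions to $H_{p'}$, and $\pi_AI=\sigma\pi_B$. For $y\in L^0(B)$ we get $|\pi_AIy|=|y|=|Iy|$, so $Iy=\sigma y$. Also
\[
\sum_{\psi\in\Irr(B)}|\pi_AI\psi|^2=\operatorname{rank}L^0(B)=\operatorname{rank}L^0(A)=\sum_{\chi\in\Irr(A)}|\pi_A\chi|^2.
\]
Every term on the right is positive, so $I$ is surjective.

The map $I-\Gamma$ vanishes on $L^0(B)$ and takes values in $\Prj(A)$. Because $R(B)$ is unimodular, $\Prj(B)$ is the dual of $R(B)/L^0(B)$. So $I-\Gamma$ is an integral combination of maps $\psi\mapsto(\psi,\Phi')\Phi$, with $\Phi$ and $\Phi'$ projective indecomposable characters of $A$ and $B$. It is therefore induced by a virtual projective bimodule $\rho$.

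Put $\gamma_1=\gamma+\rho$. Then $\gamma_1\gamma_1^\circ-[A]$ and $\gamma_1^\circ\gamma_1-[B]$ are virtually projective and have character zero, so they vanish. Thus $\gamma_1$ is a lift inducing $I$.

Any permutation with the stated properties acts as $\theta^{-1}\sigma$ on $L^0(B)$ and as the identity on $\Prj(B)$. So it equals $w$.
\end{proof}

\section{Isotypies that do not lift}\label{sec:examples}

In this section an isotypy is understood as in \cite[Definition 9.1]{M1}. It consists of perfect isometries $I^Q$ for \emph{all} subgroups $Q$ of the defect group. They must be equivariant, and they must satisfy $d^v\circ I^Q=I^{Q\gp v}\circ d^v$ for all $v$ in the defect group centralizing $Q$. Here $d^v$ is the generalized decomposition map for the relevant blocks.

An isotypy sees only centralizers, whereas the congruences \eqref{eq:C} involve normalizers. We exploit this by placing a quaternion group as a section that no centralizer detects. The character of degree $3$ used below is the source of Dade's exotic endotrivial module for $Q_8$; compare \cite{Hu}.

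\begin{theorem}\label{thm:example}
Let $p=2$. There are a finite $2$-group $P$ and a nilpotent block $A$ with defect group $P$ such that $A$ is Morita equivalent and isotypic to $\OO P$, but is not $p$-permutation equivalent to $\OO P$. The two blocks have the same fusion system, and all their K\"ulshammer--Puig classes are trivial.
\end{theorem}

\begin{proof}
\emph{The group $P$.} Write $Q_8=\gp{i,j}$ and $z=i^2$. Let $\{\delta_x\}$ be the standard basis of $\mathbb F_2[Q_8]$. Let $P$ be the subgroup of $\mathbb F_2[Q_8]\rtimes Q_8$ generated by $a=(\delta_1,i)$ and $b=(0,j)$. Denote the projection $P\to Q_8$ by a bar, and its kernel by $N$.

Since $P$ has two generators, $N$ lies in the Frattini subgroup of $P$. So no proper subgroup of $P$ maps onto $Q_8$. An element $x$ with $\bar x=z$ does not commute with $a^2b^{-2}=(\delta_1+\delta_i,1)$. Therefore
\begin{equation}\label{eq:cyclic}
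\overline{C_P(Q)}\text{ is cyclic whenever }Q\leq P\text{ and }|\overline Q|=2.
\end{equation}

\emph{The block $A$.} Let $S$ be extraspecial of order $27$ and exponent $3$. The group $Q_8\leq\mathrm{SL}_2(3)$ acts on $S$, centralizing $Z=Z(S)$, and every nontrivial element has centralizer $Z$. Let $\lambda$ be a nontrivial linear character of $Z$, and let $e\in\OO Z$ be its idempotent. Let $\zeta\in\Irr(S)$ be the character of degree $3$ over $\lambda$.

The character $\zeta$ extends to a character $\hat\zeta$ of $S\rtimes Q_8$ whose determinant is trivial on $Q_8$. For $1\neq x\in Q_8$ we have $|\hat\zeta(x)|^2=|C_{S/Z}(x)|=1$ \cite{Is}. So the restriction of $\hat\zeta$ to $Q_8$ is the sum of the trivial character and the irreducible character of degree $2$. Its value is $-1$ at $z$, and $1$ at the elements of order $4$.

Put $G=S\rtimes P$ and $A=\OO Ge$, and inflate $\hat\zeta$ to $G$. For $Q\leq P$ we have
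\[
C_G(Q)=\begin{cases}S\rtimes C_P(Q)&\text{if }\overline Q=1,\\ Z\times C_P(Q)&\text{otherwise.}\end{cases}
\]
In each case $\OO C_G(Q)e$ is a matrix algebra over $\OO C_P(Q)$. So it is a block with a single irreducible Brauer character $\varphi_Q$, namely $\zeta$ or $\lambda$ respectively. In particular $A\cong M_3(\OO P)$.

As $G$ has a normal $2$-complement, the fusion system of $A$ is that of $P$. All automorphism groups in this fusion system are $2$-groups, so the K\"ulshammer--Puig classes are trivial.

\emph{The isotypy.} Put $\epsilon(Q)=-1$ if $|\overline Q|=2$, and $\epsilon(Q)=1$ otherwise. If $|\overline Q|=2$, define $\eta_Q:C_P(Q)\to\{\pm1\}$ by letting $\eta_Q(v)=-1$ exactly when $\bar v$ has order $4$. By \eqref{eq:cyclic} this is a linear character. For a class function $\xi$ of $C_P(Q)$, put
\[
I^Q(\xi)=\begin{cases}
\hat\zeta\cdot\xi&\text{if }\overline Q=1,\\
-\lambda\times\eta_Q\xi&\text{if }|\overline Q|=2,\\
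\lambda\times\xi&\text{if }|\overline Q|\geq4.
\end{cases}
\]
Up to sign these maps are induced by Morita equivalences, so they are perfect isometries. They are compatible with $P$-conjugation, which gives equivariance.

The map $I^Q$ sends the trivial Brauer character to $\epsilon(Q)\varphi_Q$. So the compatibility condition says that
\[
I^Q(\xi)(vs)=\xi(v)\,\epsilon(Q\gp v)\,\varphi_{Q\gp v}(s)\qquad\text{for }v\in C_P(Q),\ s\in C_S(Q\gp v).
\]
For $\overline Q=1$ this follows from the values of $\hat\zeta$. For $|\overline Q|=2$ it follows from $\epsilon(Q\gp v)=-\eta_Q(v)$. For $|\overline Q|\geq4$ it is immediate.

\emph{There is no $p$-permutation equivalence.} Suppose that $\gamma$ is one. After twisting by an automorphism of $P$, we may assume that $\phi$ is the identity. The restriction of $\gamma$ to $P\times P$ is the linearization of a virtual biset $X$ that is free on each side. Let $m_Q$ be the number of $Q$-fixed points of the virtual $P$-set $X/P$. Writing $\iota$ for the inclusion of $Q$, we have
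\[
m_Q=\frac1{|P|}\sum_{\kappa\in\Inj(Q,P)}\dim\gamma(\Delta(\iota,\kappa)).
\]

A term can be nonzero only if $\Delta(\iota,\kappa)$ is conjugate into $\Delta_P$. This means that $\kappa$ is one of the $|P:C_P(Q)|$ conjugates of $\iota$, and then the term equals $\mu_Q(1)$. The perfect isometry $\mu_Q$ sends the regular character of $C_P(Q)$ to plus or minus the unique projective indecomposable character of $\OO C_G(Q)e$. So $\mu_Q(1)=\pm\varphi_Q(1)|C_P(Q)|$, and $m_Q=\pm\varphi_Q(1)$.

Taking $N$-fixed points gives a virtual $Q_8$-set. Let $n_1$ and $n_z$ be its numbers of fixed points for the trivial subgroup and for $\gp z$. Then $n_1=\pm3$ and $n_z=\pm1$. Let $n$ be the sum of its numbers of fixed points for the three subgroups of order $4$. Count the orbits of $Q_8$ on the whole set, and the orbits of $Q_8/\gp z$ on the $z$-fixed points. This gives
\[
n_1+n_z+2n\equiv0\pmod8,\qquad n_z+n\equiv0\pmod4.
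\]
Hence $n_1\equiv n_z\pmod8$, a contradiction.
\end{proof}

An individual isotypy can fail to lift for every prime, even for a principal block with an abelian defect group.

\begin{example}
Let $r$ be an odd prime not dividing $p(p-1)$, and let $S$ be extraspecial of order $r^3$, with centre $Z$. Put $D=\mathbb F_p[S]$ and $G=D\rtimes S$. The algebra $\OO G$ is a single block, with trivial K\"ulshammer--Puig classes.

Kessar's isotypy \cite{Ke}, in the form given in \cite{M2}, is a self-isotypy of this block. It is defined by $I^Q(\chi)(g)=\chi(g_pg_{p'}^p)$. For $Q=C_D(Z)$ we have $C_G(Q)=D\rtimes Z$. If $\lambda$ is a nontrivial linear character of $Z$, then $I^Q(\lambda)=\lambda^p$. So $\lambda^p\times\overline\lambda$ occurs in $\mu_Q$ with multiplicity one.

This linear character is $Y_Q$-stable. It is nontrivial on the centre of the diagonal copy of $S$ in $Y_Q$. So every irreducible character of $Y_Q$ over it has degree divisible by $r$, and it occurs with multiplicity divisible by $r$ in the restriction of any virtual character of $Y_Q$. Hence this isotypy does not lift. In particular, the obstruction to lifting Kessar's isotypy found in \cite{M2} is not the only one.
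\end{example}

\begin{thebibliography}{99}

\bibitem{BC} R.~Boltje and R.~Carman, \emph{The orthogonal unit group of the trivial source ring}, preprint, 2022.

\bibitem{BP} R.~Boltje and P.~Perepelitsky, \emph{$p$-permutation equivalences between blocks of group algebras}, J. Algebra \textbf{664} (2025), 815--887; arXiv:2007.09253.

\bibitem{BX} R.~Boltje and B.~Xu, \emph{On $p$-permutation equivalences: between Rickard equivalences and isotypies}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5067--5087.

\bibitem{BY} S.~Bouc and D.~Y{\i}lmaz, \emph{Diagonal $p$-permutation functors, semisimplicity, and functorial equivalence of blocks}, Adv. Math. \textbf{411} (2022), 108799.

\bibitem{Br85} M.~Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. \textbf{93} (1985), 401--408.

\bibitem{Br90} M.~Brou\'e, \emph{Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees}, Ast\'erisque \textbf{181--182} (1990), 61--92.

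\bibitem{Gr} J.~E.~Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. \textbf{192} (2013), 717--750.

\bibitem{Hu} X.~Huang, \emph{Morita equivalent blocks with an endotrivial source that are not globally isotypic}, arXiv:2608.31083.

\bibitem{Is} I.~M.~Isaacs, \emph{Characters of solvable and symplectic groups}, Amer. J. Math. \textbf{95} (1973), 594--635.

\bibitem{Ke} R.~Kessar, \emph{On isotypies between Galois conjugate blocks}, in: Buildings, finite geometries and groups, Springer Proc. Math. \textbf{10} (2012), 153--162.

\bibitem{KL} R.~Kessar and M.~Linckelmann, \emph{On stable equivalences and blocks with one simple module}, J. Algebra \textbf{323} (2010), 1607--1621.

\bibitem{M1} J.~R.~McHugh, \emph{Coherence conditions for the characters of trivial source modules and strong isotypies}, arXiv:2310.10880.

\bibitem{M2} J.~R.~McHugh, \emph{Isotypic blocks of finite group algebras that are not $p$-permutation equivalent}, arXiv:2506.03446.

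\bibitem{Na} G.~Navarro, \emph{Characters and blocks of finite groups}, London Math. Soc. Lecture Note Ser. \textbf{250}, Cambridge University Press, 1998.

\bibitem{PU} L.~Puig and Y.~Usami, \emph{Perfect isometries for blocks with abelian defect groups and Klein four inertial quotients}, J. Algebra \textbf{160} (1993), 192--225.

\bibitem{Ri} J.~Rickard, \emph{Splendid equivalences: derived categories and permutation modules}, Proc. London Math. Soc. \textbf{72} (1996), 331--358.

\end{thebibliography}

\end{document}
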